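\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Geometrodynamics of Black Holes with a Scalar Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spherically symmetric black hole with two asymptotic regions is coupled to a massless scalar field of compact support and arbitrary strength. We construct a single canonical chart on a neighborhood of the entire constraint surface. In this chart the constraints say that the momenta $P_U(r),P_V(r)$ of two null embedding variables $U(r),V(r)$ vanish. The chart is smooth across horizons, and $U$ and $V$ are spacetime scalars. They label light rays by the points at which the rays meet a maximal slice, whose existence and uniqueness we prove. The remaining variables form a complete set of Dirac observables. They identify the reduced phase space with the cotangent bundle of an explicit convex set, on which the two ADM masses generate complete flows.
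\end{abstract}

\section{Introduction}

\subsection{Context}

The constraints of canonical gravity are easiest to interpret when the position of a hypersurface in spacetime is itself a canonical coordinate. Kucha\v{r} found such embedding variables for cylindrical waves \cite{K71}, and later for Schwarzschild black holes \cite{K94}. For black holes he used the Killing time and the curvature radius. The constraints set the conjugate momenta to zero, and one pair of constants of motion is left over. A chart of this kind is now called a {\em Kucha\v{r} decomposition}. The chart of \cite{K94} is singular on the horizon. Varadarajan \cite{V01} removed this defect by a suitable use of Kruskal coordinates.

Both authors had in mind the model of Berger, Chitre, Moncrief and Nutku (BCMN) \cite{BCMN,Unruh}, in which spherical gravity is coupled to a massless scalar field. There the program met an obstacle. Braham \cite{Braham} and Romano \cite{Romano} solved the constraints for the momenta of certain time variables, but Romano found that these variables are not spacetime scalars. Two hypersurfaces through one event assign different times to it. This is the {\em spacetime problem of time} \cite{K92}. Romano expected that a satisfactory time exists, and noted that his candidate would require evolving the data off the hypersurface. Varadarajan closed his paper by asking for such a time.

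Decompositions with matter are known for models whose dynamics can be solved, such as two-dimensional dilatonic gravity \cite{KRV}, a null shell \cite{HKiefer}, and one stream of null dust \cite{BH}. The best general result known to us is that of H\'{a}j\'{\i}\v{c}ek and Kijowski \cite{HK}. They showed that a covariant gauge fixing decomposes the constraint surface, and they extended the decomposition off that surface by the Darboux--Weinstein theorem. Their conclusion is local. It assumes that the phase space is a Banach manifold, that the constraint surface is a regular submanifold, and that the gauge orbits foliate it regularly. It does not decide whether the BCMN model has a global decomposition.

We adopt their idea of covariant gauge fixing and combine it with York's conformal method \cite{York}, whose scalar field version is treated in \cite{CIP}. With a negative cosmological constant, that method has recently been used to describe reduced phase spaces \cite{Witten,KPW}. It needs a maximal slice in every solution. The existence theorems we know require a condition on the interior of spacetime \cite{Bartnik}, a compact slice of constant mean curvature \cite{BR}, or small mean curvature \cite{CW}. We therefore have to supply one.

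\subsection{Results}

We work on the wormhole topology $\mathbb R\times {\rm S}^2$ of \cite{K94}. The phase space $\mathcal P$ consists of smooth canonical data which are Schwarzschild data outside some compact interval, together with a clock setting at each infinity. Inside the interval the data are arbitrary. Section~\ref{s:can} defines $\mathcal P$, its smooth structure, its symplectic form $\omega$, and the constraints $H$ and $H_r$. With $\Lambda$ the radial metric coefficient, let $\mathcal E\subset\mathcal P$ be the set on which
\begin{equation}
-\Lambda H\ge |H_r| . \label{E}
\end{equation}
This set contains the whole constraint surface.

The new variables range in the space $\mathcal Q$ of all
\begin{equation}
U(r),\,P_U(r);\quad V(r),\,P_V(r);\quad \Phi(x),\,\Pi(x);\quad q,\,p . \label{new}
\end{equation}
Here $U$ and $V$ are increasing diffeomorphisms of $\mathbb R$, the other four functions lie in $C_c^\infty(\mathbb R)$, and $q,p$ are real numbers. We call an operator on $L^2(\mathbb R)$ positive if the bottom of its spectrum is strictly positive, and put
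\begin{equation}
\mathcal L=-\frac{d^2}{dx^2}+\frac14\big(1-\Phi'^2\big),\qquad
\mathcal Y=\{\Phi\in C^\infty_c(\mathbb R):\ \mathcal L>0\}. \label{Y}
\end{equation}

\medskip\noindent{\bf Theorem.} {\em There is an open set $\mathcal U\supset\mathcal E$ in $\mathcal P$, and a diffeomorphism $\Gamma$ of $\mathcal U$ onto an open subset of $\mathcal Q$, with the following properties.

(i) It is canonical:
\begin{equation}
\omega=\int dr\,(\delta P_U\wedge\delta U+\delta P_V\wedge\delta V)+\int dx\,\delta\Pi\wedge\delta\Phi+\delta p\wedge\delta q . \label{main}
\end{equation}

(ii) Everywhere on $\mathcal U$,
\begin{equation}
\Lambda H=P_VV'-P_UU',\qquad H_r=P_VV'+P_UU'. \label{constr}
\end{equation}
The constraints are thus equivalent to $P_U=0=P_V$.

(iii) For data in $\mathcal E$, the variables $U(r)$ and $V(r)$ are spacetime scalars, and $\Phi,\Pi,q,p$ do not depend on the hypersurface.

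(iv) The reduced phase space is the set of all $(\Phi,\Pi,q,p)$ with $\Phi\in\mathcal Y$. The set $\mathcal Y$ is open and convex. The two ADM masses generate complete, commuting flows on the reduced phase space.}
\medskip

No smallness is assumed; the condition $\Phi\in\mathcal Y$ is a consequence of the constraints. Every point of $\mathcal P$ has an apparent horizon, and $\Gamma$ is smooth in spite of that.

The construction has three steps. We first evolve all canonical data, constrained or not, by a conformally covariant system of wave equations. In the resulting spacetime we find the maximal slice on which both asymptotic clocks read zero. Finally we solve the conformal constraint equations on that slice. The embedding variables record where the two light rays through an event meet the slice.

The result has limits. Unlike the vacuum charts of \cite{K94,V01}, ours is not given in closed form, because it requires solving the wave equations. We treat neither slowly decaying scalar fields nor spaces with a regular center.

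\section{Canonical Formalism}\label{s:can}

\subsection{The Constraints}

We use the variables and units of \cite{K94}. The spatial metric is $\Lambda^2dr^2+R^2d\Omega^2$, with $\Lambda,R>0$ and $r\in\mathbb R$. The scalar field is $\phi$, and the momenta are $P_\Lambda,P_R,\pi$. If $n$ is the future unit normal, then $P_\Lambda=-R\,n(R)$ and $\pi=\Lambda R^2n(\phi)$. The constraints are
\begin{align}
H={}&-\frac{P_RP_\Lambda}{R}+\frac{\Lambda P_\Lambda^2}{2R^2}+\frac{RR''}{\Lambda}-\frac{RR'\Lambda'}{\Lambda^2}+\frac{R'^2}{2\Lambda}-\frac\Lambda2
+\frac{\pi^2}{2\Lambda R^2}+\frac{R^2\phi'^2}{2\Lambda}, \label{H}\\
H_r={}&P_RR'-\Lambda P_\Lambda'+\pi\phi'. \label{Hr}
\end{align}
The point transformation
\begin{equation}
A=\tfrac12R^2,\quad e^{2\sigma}=R\Lambda^2,\quad P_\sigma=\Lambda P_\Lambda,\quad P_A=\frac{P_R}{R}-\frac{\Lambda P_\Lambda}{2R^2}
\end{equation}
preserves the Liouville density
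\[
\theta=P_\Lambda\delta\Lambda+P_R\delta R+\pi\delta\phi=P_\sigma\delta\sigma+P_A\delta A+\pi\delta\phi ,
\]
and gives
\begin{align}
\Lambda H&=-P_\sigma P_A+A''-A'\sigma'-\tfrac12\Lambda^2+\frac{\pi^2}{4A}+A\phi'^2, \label{LH}\\
H_r&=P_AA'+P_\sigma\sigma'-P_\sigma'+\pi\phi'.
\end{align}
We shall mostly use the combinations
\begin{equation}
C=\tfrac12(\Lambda H+H_r),\qquad \bar C=\tfrac12(\Lambda H-H_r).
\end{equation}
Condition (\ref{E}) says that $C\le0$ and $\bar C\le0$.

\subsection{The Ends and Their Boundary Terms}

A point $z$ of $\mathcal P$ consists of smooth data on $\mathbb R$ and of a function $T(r)$ given for all sufficiently large $|r|$. We require that, for some $L>0$, on each end $\pm r\ge L$,
\begin{equation}
\phi=\pi=H=H_r=0,\quad \Lambda^2=F^{-1}R'^2-FT'^2,\quad \Lambda P_\Lambda=-RFT'. \label{ends}
\end{equation}
Here $F=1-2M_\pm/R>0$ with constants $M_\pm$. Such data are those induced on the curve $(T(r),R(r))$ in a static Schwarzschild region \cite{K94}, where $T$ decreases toward the future in the left end. We also require $R^*-|T|\to\infty$ as $|r|\to\infty$, where $dR^*=dR/F$. The data determine $T$ up to one constant in each end. These constants are the settings of the two clocks.

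A {\em smooth family} in $\mathcal P$ depends on finitely many parameters $s$, is jointly smooth in $(s,r)$, and admits an $L$ which is locally independent of $s$. Smooth families in $\mathcal Q$ are jointly smooth, with the compact supports locally bounded in $s$. A set is open if its preimage under every smooth family is open. A map is smooth if it takes smooth families to smooth families. Differential forms are evaluated on families, and $\delta$ is the exterior derivative in $s$.

In an end, define $k$ and $\eta$ by $A'=k\cosh\eta$ and $P_\sigma=k\sinh\eta$. By (\ref{ends}), $k^2=e^{2\sigma}(R-2M)$. For any derivation $d$ we then have
\[
dP_\sigma-A'd\eta=P_\sigma\Big(d\sigma+\frac{dR-2\,dM}{2RF}\Big).
\]
With $d=\partial_r$, the constraint $H_r=0$ becomes $P_A=\eta'+P_\sigma/(2R^2F)$. With $d=\delta$, and $T'=-P_\sigma/(RF)$, we obtain
\begin{equation}
\theta=(\eta\,\delta A-T\delta M)'+\delta(P_\sigma-\eta A'). \label{Kid}
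\end{equation}
This is the constrained form of the basic identity of \cite{K94}. It shows that
\begin{equation}
\omega=\delta\Theta_L,\qquad \Theta_L=\int_{-L}^{L}dr\,\theta-\big[\eta\,\delta A-T\delta M\big]_{-L}^{L} \label{omega}
\end{equation}
defines a two-form $\omega$ which does not depend on $L$.

Under the falloff conditions of \cite{K94}, $\eta\,\delta A\to0$, and $T$ tends to the clock readings $\tau_\pm$. The boundary term becomes $\tau_+\delta M_+-\tau_-\delta M_-$. Thus $\omega$ is the symplectic form of Kucha\v{r}'s parametrized action, with the scalar field included.

\section{Spacetimes off the Constraint Surface}

\subsection{Evolution}

We evolve arbitrary data by the Hamiltonian $\int dr\,\Lambda H$. From (\ref{LH}), $\dot A=-P_\sigma$, $\dot\sigma=-P_A$ and $\dot\phi=\pi/(2A)$. In the null coordinates $u=r-t$ and $v=r+t$, the remaining Hamilton equations read
\begin{equation}
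A_{uv}=\tfrac14\Lambda^2,\qquad \sigma_{uv}=-\frac{\Lambda^2}{8R^2}-\phi_u\phi_v,\qquad (R\phi)_{uv}=R_{uv}\phi . \label{wave}
\end{equation}
Both $u$ and $v$ grow to the right, and the future null directions are $\partial_v$ and $-\partial_u$. On a solution,
\begin{equation}
C=A_{vv}-2\sigma_vA_v+2A\phi_v^2,\qquad \bar C=A_{uu}-2\sigma_uA_u+2A\phi_u^2, \label{CC}
\end{equation}
and (\ref{wave}) gives $C_u=0=\bar C_v$. The metric $\Lambda^2du\,dv+R^2d\Omega^2$ has the Ricci tensor
\begin{equation}
{\rm Ric}=2\,d\phi\otimes d\phi-2R^{-2}\big(C\,dv^2+\bar C\,du^2\big). \label{Ric}
\end{equation}
A violation of the constraints therefore acts like two streams of null dust, as in \cite{BH}. On $\mathcal E$ their densities are nonnegative.

Let $\Sigma$ be the line $t=0$, and let $\Delta(y)$ be the closed characteristic triangle with apex $y$ and base on $\Sigma$. Equations (\ref{wave}) are a semilinear wave system for $\ln A,\sigma,\phi$. We use three standard facts about such systems.
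\begin{enumerate}
\item There is a unique maximal smooth solution on an open set $D\supset\Sigma$ such that $y\in D$ implies $\Delta(y)\subset D$. We call it the development of $z$.
\item For a smooth family of data, the set $\{(s,y):y\in D_s\}$ is open, and the solution is smooth on it.
\item If $\Delta(y)\setminus\{y\}\subset D$, and $\ln A,\sigma,\phi$ and their first derivatives are bounded there, then $y\in D$.
\end{enumerate}

The Schwarzschild metric solves (\ref{wave}) in any null coordinates. By uniqueness, $D$ contains the two {\em wedges}
\[
W_\pm=\{\pm u\ge L,\ \pm v\ge L\},
\]
and the solution in them is static. The function $T$ extends to each wedge as a Killing time, with $R^*+T$ depending only on $v$ and $R^*-T$ only on $u$. Each wedge is a region of the form $R^*+T\ge c_1$, $R^*-T\ge c_2$. In it $R\ge R(\pm L)$, and $F$ is bounded away from zero.

\subsection{Change of Embedding}

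An {\em embedding} is a pair $X=(U,V)$ of increasing diffeomorphisms of $\mathbb R$. It describes the spacelike curve $u=U(r)$, $v=V(r)$. Equations (\ref{wave}) are invariant under the substitution
\begin{equation}
u\to U(u),\quad v\to V(v),\quad \sigma\to\sigma+\tfrac12\ln(U'V'), \label{conf}
\end{equation}
with $A$ and $\phi$ treated as scalars. If the curve lies in $D$, we make this substitution and read off the data at $t=0$, taking $T$ from the wedges. The result is a point $X^*z\in\mathcal P$. Outside a compact interval, which is locally uniform in families, the curve lies in the wedges. By the second fact above, $X^*z$ is therefore defined on an open set of pairs $(z,X)$ and is smooth there.

The development of $X^*z$ is that of $z$ in the new coordinates. Indeed, any point causally between two points of $D$ lies in the triangle of one of them, and hence in $D$. So $D$ contains the triangles based on the new curve with apex in $D$, and is part of the new development. The opposite inclusion follows by exchanging the two curves. In particular,
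\begin{equation}
Y^*(X^*z)=(X\circ Y)^*z . \label{comp}
\end{equation}

Under (\ref{conf}), $C\,dv^2$ and $\bar C\,du^2$ are invariant. Put
\begin{equation}
P_V(r)=C^{z}(V(r))\,V'(r),\qquad P_U(r)=-\bar C^{z}(U(r))\,U'(r), \label{PUV}
\end{equation}
where the superscript indicates the data on which a constraint is evaluated. Then
\begin{equation}
C^{X^*z}=P_VV',\qquad \bar C^{X^*z}=-P_UU'. \label{CP}
\end{equation}
The next identity is an analog, off the constraint surface, of the Heisenberg picture of parametrized field theory \cite{IK,HK}.

\medskip\noindent{\bf (A)} {\em For every smooth family of pairs $(z,X)$ with $X$ in the development of $z$,}
\begin{equation}
\omega(X^*z)=\omega(z)+\int dr\,(\delta P_U\wedge\delta U+\delta P_V\wedge\delta V). \label{transport}
\end{equation}

We first compute how $X^*z$ changes under a variation $\xi$ of $X$ at fixed $z$. Write the variation as $\xi V=(\beta+\alpha)V'$ and $\xi U=(\beta-\alpha)U'$. By (\ref{comp}) it is enough to work at $X={\rm id}$. The part $\beta$ is a spatial diffeomorphism, generated by $\int\beta H_r$. For the part $\alpha$, equations (\ref{conf}) and (\ref{wave}) give
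\begin{gather*}
\xi A=\alpha\dot A,\qquad \xi\sigma=\alpha\dot\sigma,\qquad \xi\phi=\alpha\dot\phi,\\
\xi P_\sigma=\alpha\Lambda^2-(\alpha A')',\qquad \xi\pi=(2\alpha A\phi')',\\
\xi P_A=-\alpha''-(\alpha\sigma')'-\alpha\Big(\frac{\Lambda^2}{2R^2}+\phi'^2-\dot\phi^2\Big).
\end{gather*}
These are the Hamilton equations of $\int\alpha\Lambda H$. No constraint has been used.

Consider the closed form
\[
\Xi=\omega(X^*z)-\int dr\,(\delta P_U\wedge\delta U+\delta P_V\wedge\delta V).
\]
By (\ref{omega}), and because $P_U$ and $P_V$ have compact support, $\iota_\xi\Xi$ depends only on $\xi$ near a compact interval. We may therefore cut $\xi$ off outside that interval, and then take $L$ beyond its support. No boundary term contributes, and the Hamilton equations yield
\begin{equation}
\iota_\xi\,\omega(X^*z)=-\int dr\,\big[(\beta+\alpha)\,\delta(P_VV')+(\beta-\alpha)\,\delta(P_UU')\big]. \label{iota}
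\end{equation}
On the other hand, (\ref{PUV}) gives $\xi P_V=((\beta+\alpha)P_V)'$. An integration by parts shows that
\[
\iota_\xi\int dr\,\delta P_V\wedge\delta V=-\int dr\,(\beta+\alpha)\,\delta(P_VV'),
\]
and similarly for $U$. Hence $\iota_\xi\Xi=0$.

It remains to join $X$ to the identity. Write $V=\rho+f\circ\rho$ and $U=\rho-f\circ\rho$, where $t=f(r)$ is the curve and $\rho=(U+V)/2$. Replace $f$ by $\lambda f$ and $\rho$ by $\lambda\rho+(1-\lambda)\,{\rm id}$, with $0\le\lambda\le1$. This gives a smooth family of embeddings in $D$. Since $\Xi$ is closed and $\iota_{\partial_\lambda}\Xi=0$, its restrictions to $\lambda=1$ and $\lambda=0$ agree. The latter is $\omega(z)$, which proves (A).

\subsection{Where the Evolution Can Stop}

For constrained data, breakdown is known to require $R\to0$ (see \cite{Kommemi}). We need this without the constraints.

\medskip\noindent{\bf (B)} {\em If $R\ge R_0>0$ on $\Delta(y)\cap D$, then $\Delta(y)\subset D$.}
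\medskip

Suppose not, and let $y_0$ be a point of $\Delta(y)\setminus D$ with least $|t|$. Then $\Delta_0=\Delta(y_0)\setminus\{y_0\}$ lies in $D$. Integration along null lines from $\Sigma$ gives the following rule. If $G_{uv}\in L^1(\Delta_0)$, then $G$ is bounded, $|G_u|\le g_1(u)$ and $|G_v|\le g_2(v)$, with $g_1$ and $g_2$ integrable. A product of two such bounds is in $L^1(\Delta_0)$.

By d'Alembert's formula, $A$ at any point is a free wave minus $\frac14\iint\Lambda^2du\,dv$, taken over the triangle of that point. As $A>0$, we get $\Lambda^2\in L^1(\Delta_0)$. The rule applies to $A$, and hence
\[
R_{uv}=A_{uv}/R-A_uA_v/R^3\in L^1(\Delta_0).
\]
The function $R\phi$ obeys a linear integral equation with the integrable kernel $R_{uv}/R$. Near $y_0$ this kernel has norm below $\frac12$, and elsewhere $R\phi$ is bounded by compactness. Thus $R\phi$ is bounded, and the rule applies to it. Consequently $\phi_u\phi_v$ and $\sigma_{uv}$ are integrable, and $\sigma$ is bounded.

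Now $\Lambda$ is bounded. Integrating (\ref{wave}) once more, we bound in turn the first derivatives of $A$, the function $R_{uv}$, and the first derivatives of $\phi$ and of $\sigma$. Therefore $y_0\in D$, a contradiction.

We use (B) in the following form.

\medskip\noindent{\bf (B$'$)} {\em Let $z_k\to z$ within a smooth family, and let $y_k\to y$ with $y_k\in D_k$. If $R\ge R_k$ on $\Delta(y_k)$ in the $k$th development, and $R_k\to R_0>0$, then $y\in D$ and $R\ge R_0$ on $\Delta(y)$.}
\medskip

For $y\in\Sigma$ this is continuity. Otherwise, each interior point of $\Delta(y)$ lies in $\Delta(y_k)$ for large $k$. If it also lies in $D$, continuous dependence gives $R\ge R_0$ there. Such points are dense in $\Delta(y)\cap D$, and (B) applies.

\section{Reconstructing a Maximal Slice from the Canonical Data}

\subsection{Anchored Slices}

A spacelike curve in $D$ is {\em maximal} if its hypersurface has zero mean curvature, that is, if $\Lambda P_\Lambda+RP_R=0$ on it. Such a curve makes the volume stationary, and so is a geodesic of the metric $R^4\Lambda^2du\,dv$. For a graph $t=f(r)$, with $\chi=\ln(R^2\Lambda)$, the equation is
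\begin{equation}
f''=-(1-f'^2)(\chi_t+f'\chi_r). \label{geo}
\end{equation}
It is regular at $f'=\pm1$, and a solution which is null at one point is null everywhere. A spacelike solution can therefore be continued as long as it stays in a compact part of $D$.

Let $l$ be proper length, growing to the right, and put $w=RP_\Lambda$. On a maximal curve, (\ref{H}) and (\ref{Hr}) become
\begin{align}
\frac H\Lambda&=RR_{ll}+\frac{R_l^2-1}{2}+\frac{3w^2}{2R^4}+\frac{R^2}{2}\big(n(\phi)^2+\phi_l^2\big), \label{Hmax}\\
H_r&=\pi\phi'-\frac{\Lambda}{R}\,w'. \label{Hrmax}
\end{align}
In the wedge $W_\pm$, $w$ has a constant value $w_\pm$. By (\ref{ends}), the curve continues outward to $R=\infty$, with
\begin{equation}
R_l^2=F+\frac{w_\pm^2}{R^4},\qquad T=\tau_\pm\pm\int_R^\infty\frac{w_\pm\,dR}{F\sqrt{FR^4+w_\pm^2}} . \label{tail}
\end{equation}

An {\em anchored slice} is a maximal curve which runs from one wedge to the other and has $\tau_+=\tau_-=0$. Let $\gamma_b$ be the maximal curve with $\tau_-=0$ and $w_-=b$, continued to the right. Let $I$ be the set of $b$ for which $\gamma_b$ reaches the interior of $W_+$. Then $I$ is open and $\tau_+(b)$ is smooth on it, jointly with the parameters of any smooth family of data. Anchored slices are the zeros of $\tau_+(b)$. We call one {\em nondegenerate} if $d\tau_+/db\ne0$.

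\subsection{Keeping Away from the Singularity}

The following estimate combines a lower bound on the mass, in the manner of Burnett \cite{Burnett}, with an upper bound on the ratio of mass to radius, in the manner of Malec and \'{O}~Murchadha \cite{MOM}. Let $R_\Sigma$ be the minimum of $R$ on $\Sigma$.

\medskip\noindent{\bf (C)} {\em Let $z\in\mathcal E$. For $y\in D$, we have $R\ge\min(R_\Sigma,R(y))$ on $\Delta(y)$. At an interior local minimum of $R$ along a maximal curve, $R\ge\frac34R_\Sigma$.}
\medskip

By time reversal we may assume $t\ge0$. Introduce the mass function $m=\frac12R(1-4R_uR_v/\Lambda^2)$, and put $E=R^2\phi_v^2-C\ge0$. Equations (\ref{wave}) and (\ref{CC}) give
\begin{equation}
\Big(\frac{R_v}{\Lambda^2}\Big)_v=-\frac{E}{R\Lambda^2},\qquad m_v=\frac{2R_uE}{\Lambda^2}, \label{Ray}
\end{equation}
and similar equations with $u$ and $v$ exchanged. The first equation shows that the minimum of $R$ on a null segment is attained at an endpoint. Every point of $\Delta(y)$ lies on a null segment from $\Sigma$ to a side of the triangle, and that side joins $\Sigma$ to $y$. This proves the first claim.

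Call a point future trapped if $R_v<0<R_u$. At any other point, the derivative of $R$ along one of the future null directions is nonnegative. By (\ref{Ray}) it is nonnegative all the way back to $\Sigma$. Hence $R\ge R_\Sigma$ at every point which is not future trapped.

Let $y$ be a local minimum of $R$ on a maximal curve. We need only consider the case in which $y$ is future trapped. Follow $-\partial_v$ from $y$ to the first point $y'$ which is on $\Sigma$ or is not future trapped. There $R_uR_v\le0$, and so $2m(y')\ge R(y')\ge R_\Sigma$. Along the segment $m_v\ge0$, whence $2m(y)\ge R_\Sigma$.

At $y$ we have $R_l=0$, $R_{ll}\ge0$ and $H\le0$. Equation (\ref{Hmax}) gives $3w^2\le R^4$. Thus
\[
2m/R=1+w^2/R^4\le\tfrac43 ,
\]
and $R(y)\ge\frac34R_\Sigma$. This completes the proof. In the Schwarzschild spacetime with $R_\Sigma=2M$, the bound is the familiar limiting radius $3M/2$ \cite{Estabrook}.

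\subsection{Existence and Uniqueness}

\noindent{\bf (D)} {\em Every $z\in\mathcal E$ has exactly one anchored slice, and it is nondegenerate.}
\medskip

The normal component $N$ of a variation through maximal curves satisfies the Jacobi equation
\begin{equation}
(R^2N_l)_l=R^2\big(K_{ab}K^{ab}+{\rm Ric}(n,n)\big)N, \label{Jac}
\end{equation}
where $K_{ab}$ is the extrinsic curvature. By (\ref{Ric}), the coefficient of $N$ is nonnegative, as in the classical uniqueness argument \cite{BF}. If $N\ge0$ and $N_l>0$ at one point, then $N$ is positive and increasing to the right of it. In particular, there are no conjugate points.

We begin with uniqueness. For the family $\gamma_b$, in either wedge, $N=R_l\,\partial_bT$, with the derivative taken at fixed $R$. In $W_-$ this is
\[
N=|R_l|\int_R^\infty\frac{R^4\,dR}{(FR^4+b^2)^{3/2}},
\]
which is positive and tends to zero at left infinity. Hence $N_l>0$ at points arbitrarily far to the left, and $N$ is positive and increasing along all of $\gamma_b$. For $b\in I$, letting $R\to\infty$ in $W_+$ gives $d\tau_+/db>0$.

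Let $b_1<b_2$ belong to $I$. The curves $\gamma_b$ with $b_1\le b\le b_2$ all exist on some half-line $r<r_1$. Because $N>0$, they lie there between $\gamma_{b_1}$ and $\gamma_{b_2}$. The closed region between these two curves is contained in $D$, so the whole family extends beyond any finite $r_1$. All its members thus reach the interior of $W_+$. Therefore $I$ is an interval on which $\tau_+$ strictly increases, and there is at most one anchored slice.

We turn to existence. By (C) and (B$'$), the set
\[
Z=\{y\in D:\ R(y)\ge\tfrac34R_\Sigma\}
\]
is closed in the plane. By (C), it contains every maximal segment whose endpoints lie on $\Sigma$ or in the wedges.

For large $k$, let $y_k^\pm$ be the point of $W_\pm$ with $T=0$ and $R=k$. Two nearby points of $\Sigma$ are joined by a short maximal segment. Move them apart along $\Sigma$ into the two wedges, and then within the wedges to $y_k^\pm$. They remain spacelike separated. The set of stages at which a maximal segment joins them is open, because there are no conjugate points. It is closed, because the segments solve (\ref{geo}) with $|f'|<1$ in a compact part of $Z$, and a limit joining spacelike separated points cannot be null. Hence a maximal segment $\gamma^k$ joins $y_k^-$ to $y_k^+$.

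We must bound its constants $w_\pm$. By (\ref{Hmax}) and $H\le0$, the function $\mu=R(1-R_l^2)$ obeys
\[
\mu_l=R_l\,(1-R_l^2-2RR_{ll}),\qquad 1-R_l^2-2RR_{ll}\ge0 .
\]
If $R_l<-1$ at some point, then $\mu$ is negative and nonincreasing from there on, so $R_l<-1$ up to the right endpoint. This cannot start in $W_-$, where $R\le k$ on $\gamma^k$, because the right endpoint has $R=k$. Thus $R_l^2\le1$ on $\gamma^k\cap W_-$. From (\ref{tail}) and $T(y_k^-)=0$ we obtain there
\begin{equation}
w_-^2\le2M_-R^3,\qquad |T|\le c\,|w_-|/R\le c'\sqrt R, \label{wbound}
\end{equation}
with $c$ and $c'$ independent of $k$.

Choose $R_1$ so that the region $R\ge R_1$, $|T|\le c'\sqrt R$ lies in the interior of $W_-$. For $k>R_1$, the segment cannot leave $W_-$ before $R$ has fallen to $R_1$. Therefore $w_-^2\le2M_-R_1^3$. The same argument works on the right, after enlarging $R_1$ if necessary.

Pass to a subsequence on which $w_+$ and $w_-$ converge. The two outer parts of $\gamma^k$, where $R\ge R_1$ in the wedges, converge to curves (\ref{tail}) with $\tau_\pm=0$. The middle parts lie in a compact subset of $Z$, and converge to a solution of (\ref{geo}) which joins these curves smoothly. The limit is an anchored slice. This proves (D).

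\subsection{Selecting a Slice for Nearby Data}

Outside $\mathcal E$ the energy condition can fail, and we cannot exclude further anchored slices. We need a rule for choosing among them. For an anchored slice $\gamma$, let $R_\gamma$ be the minimum of $R$ on the closed region between $\Sigma$ and $\gamma$. This region is the union of the triangles $\Delta(y)$ with $y\in\gamma$. Define the {\em size} of $\gamma$ to be
\[
|w_+|+|w_-|+1/R_\gamma .
\]
Let $\mathcal U_1$ be the set of data for which exactly one anchored slice has least size, and this slice is nondegenerate. We call it the selected slice. By (D), $\mathcal E\subset\mathcal U_1$.

\medskip\noindent{\bf (E)} {\em The set $\mathcal U_1$ is open, and the selected slice depends smoothly on the data.}
\medskip

Let $z_s$ be a smooth family with $z_0\in\mathcal U_1$. The implicit function theorem continues the selected slice to a smooth family $\gamma(s)$ of nondegenerate anchored slices. For small $s$, no other anchored slice has $w_-$ close to that of $\gamma(0)$. The size of $\gamma(s)$ is continuous, because $R$ is uniformly large far out in the wedges.

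Suppose that for a sequence $s_k\to0$ there are anchored slices $\tilde\gamma_k\ne\gamma(s_k)$ whose sizes do not exceed those of $\gamma(s_k)$. Along a subsequence their constants $w_\pm$ converge, and $R_{\tilde\gamma_k}\to R_0>0$. By (\ref{tail}), the curves converge outside a fixed compact interval of $r$. Inside it their slopes are bounded, so a further subsequence converges uniformly.

By (B$'$), the limit curve lies in the development of $z_0$, and $R\ge R_0$ between it and $\Sigma$. By (\ref{geo}) and continuous dependence, the convergence is locally $C^2$. The limit is thus an anchored slice of $z_0$ whose size does not exceed that of $\gamma(0)$. It must be $\gamma(0)$. But then $\tilde\gamma_k=\gamma(s_k)$ for large $k$, a contradiction. Hence $\gamma(s)$ is the selected slice for small $s$, which proves (E).

\section{Free Data on the Maximal Slice}

\subsection{A Canonical Pair from the Ends}

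Label an anchored slice by a coordinate $x$ with $dx=dl/R$, so that $\Lambda=R$. In the ends, put $\zeta=1/R$. Equation (\ref{tail}) integrates to
\begin{equation}
|x|=\ln R-q_\pm+\int_0^{\zeta}\frac{d\zeta}{\zeta}\Big(1-(1-2M_\pm\zeta+w_\pm^2\zeta^4)^{-1/2}\Big) \label{xR}
\end{equation}
with two constants $q_\pm$. In particular, $x$ ranges over $\mathbb R$. A translation of $x$ shifts $q_+$ and $q_-$ oppositely. We fix it by demanding $q_+=q_-$, and call the common value $q$. Inverting (\ref{xR}), we get
\begin{equation}
R=\varepsilon^{-1}G(\varepsilon,M_\pm,w_\pm),\qquad \varepsilon=e^{-q-|x|},\qquad G=1+M_\pm\varepsilon+O(\varepsilon^2), \label{G}
\end{equation}
where $G$ is smooth up to $\varepsilon=0$.

The data on a slice labeled in this way lie in the set $\mathcal S\subset\mathcal P$ defined by
\[
\Lambda=R,\qquad P_R=-P_\Lambda,\qquad \tau_+=\tau_-=0,\qquad q_+=q_- .
\]
On $\mathcal S$ we write $\Phi=\phi$ and $\Pi=\pi$, and define
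\begin{equation}
p=-(w_++w_-).
\end{equation}

The gravitational part of $\theta$ is $(P_\Lambda+P_R)\delta R$ on $\mathcal S$, and vanishes. Only the boundary terms of (\ref{omega}) remain. In them,
\[
\eta\,\delta A=R^2\,{\rm artanh}\Big(\frac{w_\pm}{R^2R_l}\Big)\,\delta\ln R .
\]
By (\ref{tail}) and (\ref{G}), both $\eta\,\delta A$ and $T\delta M$ at $x=\pm L$ are smooth in $e^{-L}$ and in the parameters of a family, up to $e^{-L}=0$. Their limits are $\pm w_\pm\delta q$ and $0$. We may therefore let $L\to\infty$ under $\delta$, with the result
\begin{equation}
\omega|_{\mathcal S}=\int dx\,\delta\Pi\wedge\delta\Phi+\delta p\wedge\delta q . \label{omegaS}
\end{equation}
This holds whether or not the constraints are satisfied.

\subsection{Recovering the Geometry}

On $\mathcal S$ put $h=\Lambda H$ and $j=H_r$. We call $(\Phi,\Pi,h,j;q,p)$ the {\em free data}. They consist of four functions in $C_c^\infty(\mathbb R)$ and two numbers. Equation (\ref{Hrmax}) gives
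\begin{equation}
w(x)=-\frac p2+\frac12\int dx'\,{\rm sign}(x-x')\,(\Pi\Phi'-j)(x').
\end{equation}
With $R=\psi^2$, equation (\ref{H}) becomes a Lichnerowicz equation,
\begin{equation}
\mathcal L\psi=B(\psi):=\frac{3w^2+\Pi^2}{4\psi^7}-\frac{h}{2\psi^3},\qquad \lim_{|x|\to\infty}e^{-|x|/2}\psi=e^{q/2}. \label{Lich}
\end{equation}
Conversely, any positive solution of (\ref{Lich}) defines a point of $\mathcal S$. It satisfies the vacuum constraints for large $|x|$, and $T$ is supplied by (\ref{tail}). By (\ref{G}), such a solution has the differentiable expansion
\begin{equation}
\psi=\varepsilon^{-1/2}+\tfrac12M_\pm\,\varepsilon^{1/2}+O(\varepsilon^{3/2}). \label{psiexp}
\end{equation}

For $\Phi\in\mathcal Y$, the equation $\mathcal L\psi_0=0$ has a unique solution with the limits required in (\ref{Lich}), and this solution is positive. To see this, take the solution which equals $e^{x/2}$ near $-\infty$. It can neither vanish at a point nor decay at $+\infty$, since either would produce a nonzero $H^1$ function on which the quadratic form of $\mathcal L$ vanishes. The solution which equals $e^{-x/2}$ near $+\infty$ behaves in the same way, and $\psi_0$ is a positive combination of the two.

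Let $\mathcal S_0\subset\mathcal S$ be defined by
\begin{equation}
\Phi\in\mathcal Y,\qquad \mathcal L-24\max(h,0)\,\psi_0^{-4}>0,\qquad \psi>\tfrac12\psi_0 . \label{S0}
\end{equation}
These conditions are open. The potentials vary continuously in the supremum norm along a smooth family, and $\psi/\psi_0\to1$ at infinity, locally uniformly in the parameters.

\medskip\noindent{\bf (F)} {\em Passing to free data maps $\mathcal S_0$ diffeomorphically onto an open set $\mathcal F$. All points of $\mathcal S$ with $h\le0$ lie in $\mathcal S_0$. Their free data are exactly those with $h\le0$ and $\Phi\in\mathcal Y$.}
\medskip

For $\psi>\frac12\psi_0$ we have $\partial B/\partial\psi\le24\max(h,0)\psi_0^{-4}$. Let $g$ be the difference of two solutions which satisfy (\ref{S0}) and have the same free data. By (\ref{psiexp}), $g$ decays exponentially, and
\begin{equation}
\int dx\;g\,\big(\mathcal L-24\max(h,0)\psi_0^{-4}\big)g\le0 . \label{energy}
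\end{equation}
Hence $g=0$, and the map is injective. The same inequality excludes decaying solutions of the linearized equation.

For nearby free data and trial masses $M_\pm$, formula (\ref{G}) solves (\ref{Lich}) in the two ends. Continue both solutions to $x=0$, and match $\psi$ and $\psi'$ there. This gives two equations for $M_+$ and $M_-$. By (\ref{psiexp}), a nonzero vector in the kernel of their Jacobian would give a nonzero decaying solution of the linearized equation. The implicit function theorem thus shows that $\mathcal F$ is open and that the inverse map is smooth.

Now let $h\le0$, so that $B$ is nonnegative and nonincreasing in $\psi$. What follows is the usual positivity argument of the conformal method \cite{CIP}. Suppose that $\psi$ solves (\ref{Lich}). For nonzero $g$ decaying exponentially with its derivative,
\[
\int dx\,g\mathcal Lg=\int dx\,\Big(\psi^2\big((g/\psi)'\big)^2+\frac{B(\psi)}{\psi}\,g^2\Big)>0 .
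\]
The essential spectrum of $\mathcal L$ begins at $\frac14$, and this identity excludes eigenvalues $\le0$. Hence $\Phi\in\mathcal Y$. Moreover, $\psi-\psi_0$ decays and $\mathcal L(\psi-\psi_0)\ge0$. Testing this inequality on the negative part of $\psi-\psi_0$ gives $\psi\ge\psi_0$. Thus (\ref{S0}) holds.

Conversely, let $h\le0$ and $\Phi\in\mathcal Y$. The function $g=\mathcal L^{-1}B(\psi_0)$ lies in $H^2$, and is nonnegative by the same test. Then $\psi_0$ is a subsolution of (\ref{Lich}), and $\psi_0+g$ is a supersolution. On each compact interval there is a solution between them. A subsequence of these solutions converges to one on $\mathbb R$, which has the required limits because $g$ is bounded. This proves (F).

\section{Null Coordinates as Canonical Variables}

We can now assemble the chart. For $z\in\mathcal U_1$, let $Y$ be the selected slice, labeled by $x$. By (E) and (\ref{xR}), $Y$ is an embedding which depends smoothly on $z$. Put
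\begin{equation}
\hat z=Y^*z\in\mathcal S,\qquad X=(U,V)=Y^{-1}.
\end{equation}
Then $z=X^*\hat z$ by (\ref{comp}). The numbers $U(r)$ and $V(r)$ are the labels $x$ at which the two light rays through the point $r$ of $\Sigma$ meet the selected slice.

Let $\mathcal U$ be the open set of $z\in\mathcal U_1$ with $\hat z\in\mathcal S_0$. If $z\in\mathcal E$, then $h\le0$ on $\hat z$, so $\mathcal E\subset\mathcal U$ by (D) and (F). Define $\Gamma(z)$ to consist of $U$ and $V$, of the momenta
\begin{equation}
P_V=C^z/V',\qquad P_U=-\bar C^z/U',
\end{equation}
and of the variables $\Phi,\Pi,q,p$ of $\hat z$. The map $\Gamma$ is smooth, and it satisfies (\ref{constr}). By (\ref{CP}), these momenta are the ones which (\ref{PUV}) assigns to the pair $(\hat z,X)$. Applying (A) to that pair and substituting (\ref{omegaS}), we obtain (\ref{main}).

To invert $\Gamma$, start from a point of $\mathcal Q$. Equation (\ref{PUV}) determines the constraints on the maximal slice:
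\begin{equation}
\tfrac12(h+j)\circ V=P_V/V',\qquad \tfrac12(h-j)\circ U=-P_U/U'. \label{hj}
\end{equation}
If the resulting free data lie in $\mathcal F$, they determine $\hat z\in\mathcal S_0$. If also $X$ lies in the development of $\hat z$, we put $z=X^*\hat z$. Both conditions are open. We have thus defined a smooth map $\Psi$ on an open subset of $\mathcal Q$, with $\Psi\circ\Gamma={\rm id}$.

We must still show that $\Gamma(\mathcal U)$ is open. Let $Q_s$ be a smooth family in $\mathcal Q$ with $Q_0=\Gamma(z_0)$. For small $s$, the data $z_s=\Psi(Q_s)$ lie in $\mathcal U$. They have the anchored slice $X_s^{-1}$, which is correctly labeled and whose constant $w_-$ is continuous in $s$. By the local uniqueness in the proof of (E), it is the selected slice. Hence $\Gamma(z_s)=Q_s$. Thus $\Gamma$ is a diffeomorphism onto an open set, and parts (i) and (ii) of the theorem are proved.

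On $\mathcal E$ the anchored slice is unique, and the rule of least size plays no role. By (F), the image of $\mathcal E$ is therefore described exactly by the conditions
\begin{equation}
P_V\le0\le P_U,\qquad \Phi\in\mathcal Y,\qquad X\ \text{lies in the development of}\ \hat z . \label{range}
\end{equation}

Uniqueness also shows that a change of hypersurface $z\mapsto X_1^*z$ in $\mathcal E$ leaves $\hat z$ unchanged and replaces $X$ by $X\circ X_1$. The variables $\Phi,\Pi,q,p$ are thus the same on all hypersurfaces. The values $U(r)$ and $V(r)$ are the coordinates of an event in the development of $\hat z$, and they do not depend on the hypersurface drawn through that event. This proves (iii).

The canonical criterion for a spacetime scalar \cite{K92,Romano} is met as well. From (\ref{main}) and (\ref{constr}),
\begin{equation}
\{V(r),(\Lambda H)(r')\}=V'\delta(r,r'),\qquad \{U(r),(\Lambda H)(r')\}=-U'\delta(r,r')
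\end{equation}
everywhere on $\mathcal U$. The step-function terms found in \cite{Romano} are absent.

\section{Reduced Canonical Theory}

Two points of the constraint surface are gauge equivalent when one is obtained from the other by a change of embedding. By the last section, this happens exactly when they have the same $\hat z$, and hence the same $\Phi,\Pi,q,p$. By (\ref{range}) with $X={\rm id}$, all values with $\Phi\in\mathcal Y$ occur. The reduced phase space is therefore the cotangent bundle of $\mathcal Y\times\mathbb R$, with momenta $\Pi$ of compact support and the symplectic form (\ref{omegaS}). The bottom of the spectrum of $\mathcal L$ is an infimum of concave functions of $\Phi$. Hence the open set $\mathcal Y$ is convex.

The masses $M_\pm$ are smooth functions on this space, obtained from (\ref{Lich}) and (\ref{psiexp}) with $h=j=0$. To find their flows, replace $T$ by $T-c_+$ in the right end and by $T+c_-$ in the left end. This action of $\mathbb R^2$ preserves the constraint surface and commutes with changes of embedding. It thus descends to a smooth action on the reduced phase space. By (\ref{omega}),
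\[
\iota_{\partial/\partial c_\pm}\,\omega=-\delta M_\pm .
\]
The two flows are therefore generated by $M_+$ and $M_-$. They commute and exist for all $c_\pm$, which proves (iv). Geometrically, each flow moves one end of the maximal slice into the future.

The vacuum theory is the sector $\Phi=\Pi=0$. There $w=-p/2$, the two masses have a common value $M$, and the slice is symmetric about its throat. The throat radius $R_t$ is the largest root of $R^4-2MR^3+w^2=0$. Integrating $dx=dl/R$ from the throat, we find
\begin{equation}
q=\ln R_t-\int_{R_t}^\infty dR\,\Big(\big(R^2-2MR+w^2R^{-2}\big)^{-1/2}-R^{-1}\Big).
\end{equation}
This relates $q$ and $p$ to the mass used as a coordinate in \cite{K94}. At $p=0$ it gives $M=2e^q$.

\section{Quantization and the Regular Center}

In the new chart the Dirac constraints are linear in the momenta. Formally, they say that a state does not depend on $U$ and $V$, and so is a functional of $\Phi\in\mathcal Y$ and $q\in\mathbb R$. We have not constructed an inner product on such states, or operators for $M_\pm$. The nonlinear dynamics of the model now resides in these two Hamiltonians.

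The case of a regular center, considered by Romano, remains open. Our evolution off the constraint surface does not extend to it directly, because the terms $C/R^2$ and $\bar C/R^2$ in (\ref{Ric}) diverge when a violation of the constraints reaches the center. The lower bound (C) also needs a throat. Both steps would have to be replaced for that topology.

\end{document}
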